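\documentclass[11pt]{report}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{qes}{Question}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Cob}{{\cal C}ob}
\newcommand{\U}{{\cal U}}
\newcommand{\V}{{\cal V}}
\newcommand{\A}{{\cal A}}
\newcommand{\Pp}{{\cal P}}
\newcommand{\M}{{\cal M}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\rad}{{\rm rad}}
\def\ep{\ \hfill{\rule{2.5mm}{2.5mm}}\smallskip}
\newcommand{\head}[1]{\smallskip\begin{center}{\large\sc #1}\end{center}\nopagebreak}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\section*{The Classification of Homological TQFT's via Linking Matrices and Gauss Sums}
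\end{center}

{\small\noindent{\bf Abstract :}
A TQFT on connected surfaces is called homological if the Torelli groups act trivially up to central factors. We prove a dichotomy for all complex homological TQFT's. Either the dimension in genus $g$ is at least $2^{g^2/4-O(g)}$, or the theory is a direct sum of summands of tensor products of Frohman-Nicas theories with abelian Chern-Simons theories. We list these summands explicitly. No tensor axiom, unitarity or semisimplicity is assumed, and complete reducibility is part of the conclusion. The first alternative does occur: we construct continuous families of irreducible homological TQFT's that are not subquotients of any Hennings or Reshetikhin-Turaev theory. With no condition on growth, every irreducible homological TQFT is a subquotient of a power of the Frohman-Nicas theory tensored with a theory that sees only linking numbers modulo some integer. This answers Kerler's question whether the Frohman-Nicas theory generates all homological TQFT's, and identifies what has to be added to it.
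\footnote{2020 Mathematics Subject Classification: Primary 57R56; Secondary 57K16, 57K20, 11F27.}}

\begin{center}
{\large\sc Contents}\smallskip

\parbox[t]{11cm}{
1. Introduction

2. TQFT's and Tangle Presentations

3. Homological TQFT's and Linking Matrices

4. The Spectrum of a Matrix Coefficient

5. Tensor Powers of the Frohman-Nicas TQFT

6. Abelian Chern-Simons Theories

7. Proof of the Dichotomy

8. Homological TQFT's of Finite Level

9. Applications and Open Questions}
\end{center}

\head{1. Introduction}

Two constructions of TQFT's in dimension $2+1$ use nothing but homology. One is the theory $\V$ of Frohman and Nicas \cite{FN}. It assigns to a surface the exterior algebra of its first homology, and its traces give the Alexander polynomial. The other is abelian Chern-Simons theory, whose invariants are Gauss sums of linking matrices \cite{MOO,Del}. Dehn twists are unipotent in the first theory and of finite order in the second.

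Kerler \cite{Ker} identified $\V$ with the Hennings TQFT of the Hopf algebra $\Z/2\ltimes\bigwedge^*{\mathbb R}^2$ and split it into irreducible TQFT's. He observed that Donaldson's Casson and Seiberg-Witten theories \cite{Don} are sums of these pieces. He then introduced the ring of TQFT's that the pieces generate, and conjectured that it contains the $PSU(n)$ theories of Frohman and Nicas. In Section~8 of \cite{Oht} he asks for the irreducible elements of this ring, and whether it contains every homological TQFT.

In this article we determine the homological TQFT's. As in \cite{Ker}, a TQFT is a functor from the category of 2-framed cobordisms between connected surfaces $\Sigma_g$ with one boundary circle. It takes values in finite dimensional complex vector spaces and need not respect tensor products. We call it {\em homological} if, in every genus, the operators of the Torelli group commute with those of the whole mapping class group. This includes the case in which the Torelli group acts by scalars.

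The building blocks are of two kinds.
\begin{itemize}
\item Let $n\geq0$ and let $\mu$ be a partition with parts at most $n$. There is a summand $\V_{n,\mu}$ of $\V^{\otimes n}$ whose space in genus $g$ is the irreducible $\Sp(2g,\Cc)$-module of highest weight $(n-\mu_g,\ldots,n-\mu_1)$. The space is zero if $\mu$ has more than $g$ parts.
\item Let $(A,q)$ be a finite abelian group with a nondegenerate quadratic form, and let $D$ be a square root of $|A|$. These data define an abelian Chern-Simons theory $\A$ with spaces $\Cc[A^g]$. Every irreducible representation $\sigma$ of the orthogonal group $O(A,q)$ gives a summand $\A_\sigma=\Hom_{O(A,q)}(\sigma,\A)$.
\end{itemize}

\begin{theorem}\label{thm-main}
The TQFT's $\V_{n,\mu}\otimes\A_\sigma$ are homological and irreducible. They are pairwise non-isomorphic as $(n,\mu,A,q,D,\sigma)$ runs through the isomorphism classes of such data. For every homological TQFT $\U$ at least one of the following holds.
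\begin{enumerate}
\item $\U$ is a direct sum of TQFT's of the form $\V_{n,\mu}\otimes\A_\sigma$.
\item There is a $g_1$ such that $\dim\U(\Sigma_g)\geq 2^{\lfloor (g-g_1)^2/4\rfloor}$ for all $g\geq g_1$.
\end{enumerate}
\end{theorem}

All Hennings and Reshetikhin-Turaev theories have dimensions bounded by an exponential function of $g$. So does any TQFT with $\U(\Sigma_g)\cong\U(\Sigma_1)^{\otimes g}$. A homological TQFT of this size therefore falls under the first alternative.

Without a bound on the dimensions, Gauss sums have to be replaced by more general periodic functions. We say that a TQFT has {\em level $k$} if the operator of a cobordism depends only on the linking matrix of a surgery presentation modulo $k$.

\begin{theorem}\label{thm-general}
Every irreducible homological TQFT is a subquotient of $\V^{\otimes n}\otimes\Pp$, for some $n\geq0$ and some TQFT $\Pp$ of finite level.

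The invariants of closed manifolds given by irreducible homological TQFT's with $\U(\Sigma_0)\neq0$ are exactly the functions
$$
Z(L)\;=\;(i^m\det L)^n\,\zeta(L)
$$
of the $m\times m$ linking matrix $L$. Here $n\geq 0$, and $\zeta$ is any function that is invariant under Kirby moves preserving the signature, is multiplicative under block sums, equals $1$ on the empty matrix, and depends only on $L$ modulo some integer.
\end{theorem}

The next theorem shows that the second alternative of Theorem~\ref{thm-main} cannot be dropped, and that its exponent has the right order.

\begin{theorem}\label{thm-large}
Let $p$ be a prime and let $x$ be a complex number whose square is not a non-negative integer. The invariant $M\mapsto x^{\dim H_1(M,\F_p)}$ extends to an irreducible homological TQFT $\U_x$ with
$$
2^{\lfloor g^2/4\rfloor}\;\leq\;\dim\U_x(\Sigma_g)\;\leq\;\prod_{j=1}^g(1+p^j)\;.
$$
In particular, $\U_x$ is not a subquotient of any Hennings or Reshetikhin-Turaev theory.
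\end{theorem}

It follows that a homological TQFT lies in Kerler's ring, up to a sign twist, exactly when its Dehn twists are unipotent. All its trace invariants are then polynomials in the coefficients of the Alexander polynomial; see Section~9.

Let us indicate how this relates to earlier work. In a fixed genus $g\geq2$ the representations of $\Sp(2g,\Z)$ are described by the theorems of Bass, Milnor and Serre \cite{BMS}. That description does not say which sequences of representations belong to a TQFT, or what the handle attachments are, and we do not use it. Donaldson \cite{Don} recovers the cobordism maps of two particular theories from their symplectic modules. Abelian theories are treated through Lagrangian correspondences in \cite{ABB}, and Chang, Ng and Wang \cite{CNW} study trivial Torelli actions for modular fusion categories. The word ``homological'' is used in a different sense in \cite{And}.

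Our proof borrows two ideas. The link between Torelli groups, Borromean moves and linking numbers goes back to Matveev \cite{Mat} and to Murakami and Nakanishi \cite{MN}. Measuring the size of a representation by the quadratic forms in its spectrum is Howe's notion of rank \cite{HowR,Li,GH}. The statement of Theorem~\ref{thm-main} is analogous to Deligne's theorem on tensor categories of moderate growth \cite{De1}, and the theories $\U_x$ are analogous to the interpolation categories of \cite{De2,Kno}.

The paper is organized as follows. Section~2 fixes the tangle calculus. In Section~3 we show that a matrix coefficient of a homological TQFT is a function of the linking matrix. In Section~4 we expand this function into characters with polynomial coefficients and determine the polynomials from invariance under handle slides. Sections~5 and~6 identify the polynomials with coefficients of $\V^{\otimes n}$ and the sums of characters with Gauss sums. Theorem~\ref{thm-main} is proven in Section~7, and Theorems~\ref{thm-general} and~\ref{thm-large} in Section~8.

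\head{2. TQFT's and Tangle Presentations}

We write $\Cob$ for the category of 2-framed relative cobordisms, denoted $\Cob_3^{2fr,\bullet}$ in \cite{Ker}. The following standard facts can be found in \cite{Ker99,KL}.

A morphism $T:g_1\to g_2$ is represented by a framed tangle with $g_1$ arcs attached to the top line, $g_2$ arcs attached to the bottom line, and some closed components. Composition is stacking. Two such tangles represent the same morphism if and only if they are related by isotopies, slides of components over closed components, and the addition or removal of a pair of split unknots with framings $+1$ and $-1$. Adding a single split unknot with framing $+1$ is an invertible central operation $\kappa$. The category is generated by the framed mapping classes and the handle attachments $H_g^+:g\to g+1$ and $H_g^-:g+1\to g$, which satisfy $H^-_g\circ H^+_g=id$. In particular, $\dim\U(\Sigma_g)$ is non-decreasing in $g$ for every TQFT $\U$.

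Orient the arcs so that orientations match under stacking, and close each arc along its boundary line. Put $b=g_1+g_2$ and let $m$ be the number of closed components. The linking matrix of $T$ is
$$
L\;=\;\begin{pmatrix}L_0&L_1\\ L_1^T&L_2\end{pmatrix}\;\in\;\Sym_{b+m}(\Z)\;,
$$
where the first $b$ indices belong to the arcs. Under stacking the two linking matrices are added along the indices that are glued. Let $G_m$ be the group of automorphisms of $\Z^{b+m}$ that fix $\Z^b$ pointwise. Slides, together with changes of the order and orientation of the closed components, realize the transformations $L\mapsto \gamma L\gamma^T$ for all $\gamma\in G_m$. The pair of unknots replaces $L$ by $L\oplus J$, where $J={\rm diag}(1,-1)$.

For a simple closed curve $x\subset\Sigma_g$, perform surgery on $x\times\{\frac12\}$ in the cylinder, with framing $-1$ relative to the surface, and multiply by $\kappa$. We denote the result by $t_x$. It is a lift of a Dehn twist along $x$. Disjoint curves give commuting lifts, and the lifts for non-separating curves are all conjugate.

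Let $P$ be a disc with $r$ holes. We identify $\Sigma_{g+r}$ with $\Sigma_g\#\partial(P\times[0,1])$, and $P$ with the subsurface $P\times\{1\}$.

\begin{lemma}\label{lm-factor}
Let $T:g_1\to g_2$ be a tangle, let $\Delta$ be a disc transverse to $T$, and let $P\subset\Delta\setminus T$ be a disc with $r$ holes. There are morphisms $h:g_1\to g_1+r$ and $W:g_1+r\to g_2$ with the following property. For any simple closed curves $x_1,\ldots,x_s$ in $P$, the morphism
$$
W\circ t_{x_s}^{\pm1}\circ\cdots\circ t_{x_1}^{\pm1}\circ h
$$
is represented by $T$ with successive full twists inserted on the strands that pass through $x_1,\ldots,x_s$. The factor $t_x^{\pm1}$ changes the linking matrix by $\pm vv^T$, where $v$ is the vector of linking numbers of $x$ with the components of $T$.
\end{lemma}

{\em Proof:} Join a thickening $P\times[0,1]$ by a tube to a collar of the incoming surface. The union is a cobordism $h:g_1\to g_1+r$. Let $W$ be its complement, with the 2-framing chosen so that $W\circ h=T$. Inserting $t_x^{\pm1}$ adds to the tangle a parallel copy of $x$ with framing $\mp1$, and a factor $\kappa^{\pm1}$. These circles bound disjoint discs parallel to $\Delta$. Blowing them down inserts the full twists and cancels the factors $\kappa^{\pm1}$. \ep

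A {\em coefficient} of a TQFT $\U$ on $\Hom(g_1,g_2)$ is a function $T\mapsto\ell(\U(T))$, where $\ell$ is a linear form on $\Hom(\U(\Sigma_{g_1}),\U(\Sigma_{g_2}))$. We will use the density theorem in the following form. If ${\cal S}_1,\ldots,{\cal S}_r$ are irreducible and pairwise non-isomorphic TQFT's, then the linear span of $\Hom(g_1,g_2)$ maps onto $\prod_j\Hom({\cal S}_j(\Sigma_{g_1}),{\cal S}_j(\Sigma_{g_2}))$. Conversely, if this surjectivity holds for all $g_1,g_2$, then the non-zero TQFT's ${\cal S}_j$ are irreducible and pairwise non-isomorphic.

\head{3. Homological TQFT's and Linking Matrices}

Let $\U$ be homological and let $x,y$ be simple closed curves in $P\subset\Sigma_{g+r}$. The curve $y'=y\times\{0\}$ is homologous to $y$ and disjoint from $x$. Hence $t_yt_{y'}^{-1}$ lifts an element of the Torelli group, and $t_{y'}$ commutes with $t_x$. It follows that
\begin{equation}\label{eq-commute}
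\U(t_x)\,\U(t_y)\;=\;\U(t_y)\,\U(t_x)\;.
\end{equation}
The matrices $vv^T$ with $v=e_j$ or $v=e_j+e_l$ form a basis of $\Sym_r(\Z)$. For each such $v$ choose a curve $x_v\subset P$ around the corresponding holes. By (\ref{eq-commute}), the assignment $vv^T\mapsto\U(t_{x_v})$ defines a representation
$$
\rho_{g,r}\;:\;\Sym_r(\Z)\longrightarrow\GL(\U(\Sigma_{g+r}))\;.
$$

\begin{propos}\label{pp-link}
A TQFT $\U$ is homological if and only if, for all $g_1$ and $g_2$, the operator $\U(T)$ depends only on the linking matrix of $T$.
\end{propos}

{\em Proof:} Suppose $\U$ is homological. The Borromean move, or $\Delta$-move, inserts on three strands the commutator of the full twists on strands $1,2$ and on strands $1,3$. By Lemma~\ref{lm-factor} and (\ref{eq-commute}) it does not change $\U(T)$. Two string links with the same linking numbers are related by $\Delta$-moves \cite{MN,NS}. Now take two tangles with the same linking matrix. Pull a small piece of each closed component to the boundary of a ball that contains the rest. This exhibits the two tangles as the same partial closure of two framed string links with the same linking matrix. Hence they have the same operator.

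Conversely, suppose $\U(T)$ depends only on the linking matrix. The linking numbers and the framing of the surgery curve in $t_x$ depend only on the homology class of $x$. So $\U(t_x)=\U(t_{x'})$ for homologous curves, and $\U(t_x)=id$ for separating ones. Bounding pair maps and separating twists generate the Torelli group \cite{Pow}, so its lifts act by powers of $\U(\kappa)$. \ep

\head{4. The Spectrum of a Matrix Coefficient}

We first describe the polynomials that are invariant under slides. When $L_2$ is invertible put $\widehat L=L_0-L_1L_2^{-1}L_1^T$. Let $\M_n$ be the space of polynomials on symmetric $b\times b$ matrices spanned by products of at most $n$ minors. For $p\in\M_n$ set
\begin{equation}\label{eq-F}
F_{n,p}(L)\;=\;(i^m\det L_2)^n\;p(\widehat L)\;.
\end{equation}
This is a polynomial in $L$, because $\det L_2$ times a minor of $\widehat L$ is a minor of $L$. It is invariant under $G_m$ and under $L\mapsto L\oplus J$. If $p\neq0$, its degree in the last diagonal entry of $L$ is exactly $n$.

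\begin{lemma}\label{lm-poly}
Let $m\geq2$. Every polynomial on $\Sym_{b+m}$ that is invariant under a subgroup of finite index in $G_m$ is a finite sum $\sum_nF_{n,p_n}$, with unique $p_n\in\M_n$.
\end{lemma}

{\em Proof:} By Zariski density, such a polynomial $Q$ is invariant under all complex matrices $\left(\begin{smallmatrix}1&X\\0&Y\end{smallmatrix}\right)$ with $\det Y=1$. These carry a generic $L$ to $\widehat L\oplus{\rm diag}(1,\ldots,1,\det L_2)$. Hence $Q=\sum_n(i^m\det L_2)^np_n(\widehat L)$ for unique polynomials $p_n$. The summands are the weight components of $Q$ under rescaling of the last basis vector, so each of them is a polynomial in $L$.

The polynomials $p$ for which $(\det L_2)^np(\widehat L)$ is a polynomial form a $\GL(b)$-module. The polynomial ring on $\Sym_b$ is multiplicity free under $\GL(b)$, and its highest weight vectors are the products of leading principal minors \cite{HowP,GW}. Consider such a product with $s$ factors. Evaluate it at $L_0=1$, $L_2={\rm diag}(1,\ldots,1,u)$, and the matrix $L_1$ whose only non-zero entry is a $1$ in position $(1,m)$. The result is $(1-u^{-1})^s$. So the product lies in our module only if $s\leq n$. Since $\M_n$ is $\GL(b)$-invariant, it contains the whole module. \ep

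A character $\chi$ of the group $\Sym_{b+m}(\Z)$ is the same as a quadratic form on $\Z^{b+m}$ with values in $\Cc^*$. The form and its bicharacter are
$$
q_\chi(v)=\chi(vv^T)\;,\qquad \beta_\chi(v,w)=\chi(vw^T+wv^T)\;.
$$

For the rest of this section fix a homological TQFT $\U$ and a coefficient $f$ on $\Hom(g_1,g_2)$. By Proposition~\ref{pp-link}, $f$ is given by functions $f_m$ on $\Sym_{b+m}(\Z)$. They are $G_m$-invariant and satisfy
\begin{equation}\label{eq-stab}
f_m(L)\;=\;f_{m+2}(L\oplus J)\;.
\end{equation}
Let $\tau$ be the operator on $\U(\Sigma_{g_1+1})$ of $t_x$, for a non-separating curve $x$.

\begin{propos}\label{pp-spec}
For $m\geq2$ there are a unique finite set $X_m$ of characters and unique non-zero polynomials $Q_\chi$ such that
$$
f_m\;=\;\sum_{\chi\in X_m}\chi\cdot Q_\chi\;.
$$
They have the following properties.
\begin{enumerate}
\item For every set $S$ of indices, the characters in $X_m$ have at most $\dim\U(\Sigma_{g_1+|S|})$ different restrictions to $\Sym_S(\Z)$.
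\item Every value of $q_\chi$ is an eigenvalue of $\tau$. There is an integer $k\geq1$, depending only on $\tau$, such that $\chi^k=1$ for all $m$ and all $\chi\in X_m$.
\item $X_m$ is $G_m$-invariant and $Q_\chi$ depends only on the orbit of $\chi$. Each $Q_\chi$ is a sum of polynomials $F_{n,p}$ in which $n$ is smaller than the size of the largest Jordan block of $\tau$.
\item Every $\chi\in X_m$ is the restriction of a character in $X_{m+2}$.
\end{enumerate}
\end{propos}

{\em Proof:} Given a tangle with linking matrix $L$, choose a disc that meets each component in $S$ once, positively, and misses the others. By Lemma~\ref{lm-factor}, the function $B\mapsto f_m(L+B)$ on $\Sym_S(\Z)$ is a matrix coefficient of $\rho_{g_1,|S|}$. A matrix coefficient of a finite dimensional representation of a lattice is uniquely a sum of characters with polynomial coefficients. Taking for $S$ the set of all indices gives the expansion.

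For arbitrary $S$, the annihilator of $\rho_{g_1,|S|}$ in the group algebra of $\Sym_S(\Z)$ annihilates $f_m$, acting by translations. By uniqueness it annihilates each $\chi Q_\chi$. So the restriction of $\chi$ is a weight of $\rho_{g_1,|S|}$, which proves {\em 1.}

For any $v\in\Z^{b+m}$ there is an unknotted circle with linking vector $v$. Apply Lemma~\ref{lm-factor} to an annulus along this circle. It shows that the minimal polynomial of $\tau$, evaluated on the translation by $vv^T$, annihilates $f_m$ and hence each $\chi Q_\chi$. Thus $q_\chi(v)$ is an eigenvalue of $\tau$, and the degree of $Q_\chi$ in the direction $vv^T$ is smaller than the size of the largest Jordan block. The numbers $q_\chi(jv)=q_\chi(v)^{j^2}$ are eigenvalues as well, so $q_\chi(v)$ is a root of unity. The matrices $vv^T$ generate $\Sym_{b+m}(\Z)$, and {\em 2.} follows.

By uniqueness, $G_m$ permutes the terms $\chi Q_\chi$. Each $Q_\chi$ is thus invariant under a subgroup of finite index. By Lemma~\ref{lm-poly} it is a sum of polynomials $F_{n,p}$, and is therefore invariant under all of $G_m$. The degree bound for $v=e_{b+m}$ gives the bound on $n$. This proves {\em 3.} Finally, {\em 4.} follows from (\ref{eq-stab}). \ep

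\head{5. Tensor Powers of the Frohman-Nicas TQFT}

By $\V$ we mean the complex 2-framed TQFT $\V_{\cal N}$ of \cite{Ker}. We use the following results from Sections~7--9 of that paper. The spaces are $\V(\Sigma_g)=\bigwedge^*H_1(\Sigma_g,\Cc)$. Framed mapping classes act by the natural action on homology times powers of $i$, and $\kappa$ acts by $i$. For non-separating $x$ we have $(\V(t_x)-1)^2=0$. The map $\V(H_g^+)$ is exterior multiplication by the class $a_{g+1}$ of the new meridian. The map $\V(H^-_g)$ is its inverse on the image, and vanishes on the other three summands determined by the new handle.

\begin{lemma}\label{lm-Vn}
$\V^{\otimes n}$ is a direct sum of irreducible TQFT's $\V_{n,\mu}$. They are indexed by the partitions $\mu$ with parts at most $n$, and have the spaces described in Section~1.
\end{lemma}

{\em Proof:} The irreducible $\Sp(2g,\Cc)$-modules in $\V^{\otimes n}(\Sigma_g)$ are those whose highest weight $\lambda$ has $\lambda_1\leq n$. By Zariski density they remain irreducible and distinct under the mapping class group.

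In genus $g+1$, let the new handle correspond to the first coordinate of a weight. Then $H_g^+$ maps $\V^{\otimes n}(\Sigma_g)$ isomorphically onto the sum of the weight spaces with first coordinate $n$. The map $H^-_g$ inverts it there and kills all other weight spaces. In an irreducible module of highest weight $\lambda$, this sum of weight spaces is zero if $\lambda_1<n$. If $\lambda_1=n$, it is the irreducible $\Sp(2g,\Cc)$-module of highest weight $(\lambda_2,\ldots,\lambda_{g+1})$.

So any decomposition into irreducibles in genus $g$ extends to one in genus $g+1$. A summand of weight $\lambda$ is continued by a summand of weight $(n,\lambda)$, and the new summands with $\lambda_1<n$ are killed by $H^-_g$. Each resulting chain is an irreducible sub-TQFT, and it is determined up to isomorphism by its first member. The partition $\mu=(n-\lambda_g,\ldots,n-\lambda_1)$ is constant along the chain. \ep

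\begin{propos}\label{pp-FN}
The coefficients of $\V^{\otimes n}$ on $\Hom(g_1,g_2)$ are exactly the functions $F_{n,p}$ with $p\in\M_n$.
\end{propos}

{\em Proof:} Taking products, it suffices to treat $n=1$. Let $f$ be a coefficient of $\V$. By Proposition~\ref{pp-spec}, $f_m=F_{0,p_0}+F_{1,p_1}$ for $m\geq2$. The relations $f_{m+1}(L\oplus(\pm1))=\pm i f_m(L)$ force $p_0=0$ and show that $p_1$ does not depend on $m$. They also extend the formula to $m<2$. Thus the space of coefficients embeds in $\M_1$.

We compare dimensions. The $j\times j$ minors of a symmetric matrix span the Schur module $S_{(2^j)}\Cc^b$, so
$$
\dim\M_1\;=\;\sum_j\left[\binom bj^2-\binom b{j-1}\binom b{j+1}\right]\;=\;\binom{2b}b-\binom{2b}{b-2}\;.
$$
By Lemma~\ref{lm-Vn} and the density theorem, the space of coefficients has dimension $\sum_\mu\dim\V_{1,\mu}(\Sigma_{g_1})\dim\V_{1,\mu}(\Sigma_{g_2})$. The spaces $\V_{1,\mu}(\Sigma_g)$ are the multiplicity spaces of the Lefschetz $\SL(2)$-action on $\bigwedge^*\Cc^{2g}$ \cite[Section~10]{Ker}. The sum is therefore the dimension of the $\SL(2)$-invariants in $\bigwedge^*\Cc^{2g_1}\otimes\bigwedge^*\Cc^{2g_2}$. This again equals $\binom{2b}b-\binom{2b}{b-2}$. \ep

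\head{6. Abelian Chern-Simons Theories}

Let $A$ be a finite abelian group with a quadratic form $q:A\to\Cc^*$ and bicharacter $\beta$, which for the moment may be degenerate. A tuple $z\in A^{b+m}$ defines the character
$$
\chi_z(L)\;=\;\prod_jq(z_j)^{L_{jj}}\prod_{j<l}\beta(z_j,z_l)^{L_{jl}}\;.
$$
Its quadratic form is $v\mapsto q(\sum v_jz_j)$. For $y\in A^b$ put
$$
\Gamma_{A,y}(L)\;=\;\sum_{x\in A^m}\chi_{(y,x)}(L)\;.
$$
This function is $G_m$-invariant. Multiplying the Gauss sums of $q$ and $q^{-1}$ gives
\begin{equation}\label{eq-gauss}
\Gamma_{A,y}(L\oplus J)\;=\;|A|\,\Bigl(\sum_{a\in\rad\,\beta}q(a)\Bigr)\,\Gamma_{A,y}(L)\;.
\end{equation}
The restriction of $q$ to $\rad\,\beta$ is a character. If it is non-trivial, the right side of (\ref{eq-gauss}) vanishes. If it is trivial, $\Gamma_{A,y}$ is $|\rad\,\beta|^m$ times the corresponding function of the nondegenerate quotient.

Now let $q$ be nondegenerate and $D^2=|A|$. The abelian Chern-Simons theory $\A$ is the Reshetikhin-Turaev theory of the pointed modular category of $(A,q)$ \cite{MOO,Del,Tur}. It has $\A(\Sigma_g)=\Cc[A^g]$, and the matrix entries of $\A(T)$ are the numbers $D^{-m-g_1}\Gamma_{A,y}(L)$ for $y\in A^{g_1}\times A^{g_2}$. These operators commute with $O(A,q)$. By Propositions~\ref{pp-link} and~\ref{pp-FN}, the theory $\V^{\otimes n}\otimes\A$ is homological, and its coefficients are spanned by the functions
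\begin{equation}\label{eq-model}
L\;\longmapsto\;D^{-m}\,\Gamma_{A,y}(L)\,F_{n,p}(L)\;.
\end{equation}

\begin{lemma}\label{lm-indep}
Let $n\geq 0$, let $p$ run through a basis of $\M_n$, let $(A,q,y)$ run through the isomorphism classes of triples with $q$ nondegenerate, and let $D=\pm\sqrt{|A|}$. Then the functions (\ref{eq-model}) are linearly independent.
\end{lemma}

{\em Proof:} Consider a finite linear relation. Comparing even and odd $m$ separates $D$ from $-D$. Fix a large $m$ and a triple $(A,q,y)$ in the relation with $|A|$ maximal. Choose $x\in A^m$ generating $A$, and let $\chi=\chi_{(y,x)}$. Then $\Z^{b+m}/\rad\,\beta_\chi\cong A$.

If $\chi$ also occurs in $\Gamma_{A',y'}$, then $(A,q)$ is a subquotient of $(A',q')$. By maximality the two triples are isomorphic. Thus the polynomial coefficient of $\chi$ in the relation comes from $(A,q,y)$ alone. It must vanish, and the $F_{n,p}$ are independent. \ep

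\begin{propos}\label{pp-irred}
The TQFT's $\V_{n,\mu}\otimes\A_\sigma$ are irreducible and pairwise non-isomorphic, and $\V^{\otimes n}\otimes\A$ is a direct sum of them.
\end{propos}

{\em Proof:} By Lemma~\ref{lm-indep}, the coefficients of $\A$ on $\Hom(g_1,g_2)$ form a space of dimension $|A^b/O(A,q)|$. This is also the dimension of $\Hom_{O(A,q)}(\Cc[A^{g_1}],\Cc[A^{g_2}])$. So the cobordisms span all equivariant maps. The group $O(A,q)$ acts freely on generating tuples, so every $\A_\sigma$ is non-zero. Hence the $\A_\sigma$ are irreducible and distinct.

The lemma also shows that the coefficient space of $\V^{\otimes n}\otimes\A$ is the tensor product of the coefficient spaces of the two factors. It shows further that these spaces are independent for different $(n,A,q,D)$. Now apply Lemma~\ref{lm-Vn} and the converse of the density theorem. \ep

\head{7. Proof of the Dichotomy}

Let $\U$ be homological and let $f$ be a coefficient on $\Hom(g_1,g_2)$. For $\chi\in X_m$ define
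$$
A_\chi\;=\;\Z^{b+m}\big/\{v\in\rad\,\beta_\chi\,:\,q_\chi(v)=1\}\;.
$$
This is a finite group by Proposition~\ref{pp-spec}, and $q_\chi$ descends to it. On the radical we have $q_\chi(v)^2=\beta_\chi(v,v)=1$, so $|A_\chi|\leq2\,|\Z^{b+m}/\rad\,\beta_\chi|$. The two alternatives of Theorem~\ref{thm-main} correspond to whether or not the orders of these groups are bounded.

\begin{propos}\label{pp-big}
If the orders $|A_\chi|$, for $m\geq2$ and $\chi\in X_m$, are unbounded, then
$$
\dim\U(\Sigma_{g_1+r+s})\;\geq\;2^{rs}\qquad\mbox{for all }r,s\geq0\;.
$$
\end{propos}

{\em Proof:} Choose $\chi\in X_m$ with $|\Z^{b+m}/\rad\,\beta|\geq2^r$, where $\beta=\beta_\chi$. For sets of indices $I$ and $I'$, let $c(I,I')$ be the order of the image of the map $\Z^I\to\Hom(\Z^{I'},\Cc^*)$ induced by $\beta$. If $I$ or $I'$ is enlarged, $c(I,I')$ is replaced by a multiple.

Suppose that $c(I\cup\{j\},I'\cup\{l\})=c(I,I')$ for all $j$ and $l$. Then for each $j$ there is a $u\in\Z^I$ such that $\beta(e_j-u,\cdot)$ is trivial on $\Z^{I'}$. Moreover, for $w\in\Z^{I\cup\{j\}}$, triviality of $\beta(w,\cdot)$ on $\Z^{I'}$ implies triviality on every $e_l$. Together these statements give $c(I,I')=|\Z^{b+m}/\rad\,\beta|$. So, starting from empty sets, we can at least double $c$ by adding at most one index to each set, until it reaches this value. We obtain $I$ and $I'$ with $|I'|\leq r$ and $c(I,I')\geq2^r$.

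By part {\em 4.} of Proposition~\ref{pp-spec}, $\chi$ extends to a character $\chi'\in X_{m+2s}$. Let $K$ consist of $s$ of the new indices. For any family $(u_j)_{j\in K}$ in $\Z^I$, the group $G_{m+2s}$ contains the map that sends $e_j$ to $e_j+u_j$ for $j\in K$ and fixes the other basis vectors. It transforms $\chi'$ into a character in $X_{m+2s}$ whose bicharacter has the values
$$
\beta_{\chi'}(e_j,e_l)\,\beta(u_j,e_l)\qquad\quad(j\in K,\;l\in I')\;.
$$
These characters have at least $2^{rs}$ different restrictions to $\Sym_{I'\cup K}(\Z)$. The claim follows from part {\em 1.} of Proposition~\ref{pp-spec}. \ep

\begin{propos}\label{pp-small}
If $|A_\chi|\leq C$ for all $m\geq2$ and all $\chi\in X_m$, then $f$ is a finite linear combination of the functions (\ref{eq-model}).
\end{propos}

{\em Proof:} Let $m>C$ and $\chi\in X_m$. Put $A=A_\chi$. Then $\chi=\chi_{(y,x)}$, where the generating tuple $(y,x)$ is the image of the standard basis. The group $G_m$ fixes $y$. It changes $x$ by matrices in $\GL(m,\Z)$ and by adding elements of the subgroup $\langle y\rangle$ to its entries.

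Since $m$ exceeds the number of generators of $A/\langle y\rangle$, the group $\GL(m,\Z)$ is transitive on the generating $m$-tuples of this quotient. Hence $G_m$ is transitive on the tuples $x'$ for which $(y,x')$ generates $A$. The sum of the characters in the orbit of $\chi$ is therefore a multiple of the sum of $\chi_{(y,x')}$ over these tuples. By M\"obius inversion, the latter is a linear combination of the functions $\Gamma_{B,y}$ for subgroups $\langle y\rangle\subset B\subset A$.

Part {\em 3.} of Proposition~\ref{pp-spec} now shows that, for $m>C$, the function $f_m$ is a combination of products $\Gamma_{B,y}F_{n,p}$. Here $|B|\leq C$ and $n<\dim\U(\Sigma_{g_1+1})$, but the form on $B$ may be degenerate. Apply (\ref{eq-stab}) at least once to descend from a large value of $m$ to any smaller one of the same parity. By (\ref{eq-gauss}) the terms in which $q$ is non-trivial on the radical disappear. The other terms become multiples of terms with nondegenerate forms.

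We have found a finite list $\Phi_1,\ldots,\Phi_R$ of functions (\ref{eq-model}), independent of $m$, such that every $f_m$ lies in the span of their restrictions to $\Sym_{b+m}(\Z)$. Let $E_m\subset\Cc^R$ be the non-empty affine space of vectors $\alpha$ with $f_m=\sum\alpha_j\Phi_j$ on $\Sym_{b+m}(\Z)$. Both $f$ and the $\Phi_j$ are invariant under $L\mapsto L\oplus J$, so $E_{m+2}\subset E_m$. Descending chains of affine spaces stabilize. Thus one vector $\alpha$ works for all even $m$, and one works for all odd $m$. Replacing $D$ by $-D$ multiplies (\ref{eq-model}) by $(-1)^m$, so the two expressions combine into one. \ep

{\em Proof of Theorem~\ref{thm-main}:} The first assertions were proven in Section~6. If the hypothesis of Proposition~\ref{pp-big} holds for some coefficient of $\U$, choose $r$ and $s$ as nearly equal as possible. This gives the second alternative.

Otherwise Proposition~\ref{pp-small} applies to all coefficients. Fix $N$ and let ${\cal E}_N$ be the algebra spanned by the morphisms between surfaces of genus at most $N$. It acts on $\U_{\leq N}=\bigoplus_{g\leq N}\U(\Sigma_g)$. The coefficients of this finite dimensional module are combinations of coefficients of finitely many of the irreducible TQFT's ${\cal S}$ in Proposition~\ref{pp-irred}. So the action factors through the semisimple algebra $\prod_{\cal S}{\rm End}({\cal S}_{\leq N})$, and
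$$
\U_{\leq N}\;=\;\bigoplus_{\cal S}\;{\cal S}_{\leq N}\otimes\Hom_{{\cal E}_N}({\cal S}_{\leq N},\U_{\leq N})\;.
$$
Compare this decomposition with the one for $N+1$. The non-zero modules ${\cal S}_{\leq N}$ are simple and distinct. Hence restriction identifies the multiplicity spaces for $N+1$ and for $N$ whenever ${\cal S}_{\leq N}\neq0$. The decompositions thus assemble into a decomposition of $\U$. \ep

\head{8. Homological TQFT's of Finite Level}

Let ${\cal L}_k(g_1,g_2)$ be the set of linking matrices modulo $k$, up to the groups $G_m$ and the move $L\mapsto L\oplus J$. Stacking makes ${\cal L}_k$ a quotient category of $\Cob$. The TQFT's of level $k$ are those that factor through it, and they are homological by Proposition~\ref{pp-link}. The commutative monoid ${\cal W}_k={\cal L}_k(0,0)$ acts on all morphism sets by block sum, and this action commutes with composition.

\begin{lemma}\label{lm-finite}
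Each ${\cal L}_k(g_1,g_2)$ is generated by finitely many elements under the action of ${\cal W}_k$.
\end{lemma}

{\em Proof:} A symmetric bilinear form over $\Z/p^a$ is an orthogonal sum of forms of rank at most two. Pair off the summands of rank one and use the Chinese remainder theorem. This gives a basis in which $L_2$ modulo $k$ consists of $2\times2$ blocks and at most one $1\times1$ block. After rescaling one basis vector the change of basis has determinant one, and then it lifts to $\SL(m,\Z)$. The same remark applies to the change of basis below.

A $2\times2$ block, together with its linking numbers with the $b$ arcs, has one of $k^{3+2b}$ types. Suppose $k+1$ blocks have the same type. They span $(\Z/k)^2\otimes(\Z/k)^{k+1}$. The second factor is the orthogonal direct sum of the line through $(1,\ldots,1)$ and the free submodule of vectors with coordinate sum zero. The part corresponding to this submodule has zero linking with all arcs, so it splits off as an element of ${\cal W}_k$. Repeating this leaves a matrix of bounded size. \ep

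Let $\zeta:{\cal W}_k\to(\Cc,\cdot)$ be a homomorphism of monoids and let $g_1\geq0$. Define $\Pp_{\zeta,g_1}(\Sigma_g)$ as the vector space with basis ${\cal L}_k(g_1,g)$, modulo the relations $L\oplus L'=\zeta(L')L$ for $L'\in{\cal W}_k$. By Lemma~\ref{lm-finite} these spaces are finite dimensional. Composition makes $\Pp_{\zeta,g_1}$ a TQFT of level $k$. Every function $h$ on ${\cal L}_k(g_1,g_2)$ with $h(L\oplus L')=\zeta(L')h(L)$ is one of its coefficients.

\medskip

{\em Proof of Theorem~\ref{thm-general}:} Let $\U$ be irreducible and homological, and choose $g_1$ with $\U(\Sigma_{g_1})\neq0$. Connected sum with a closed manifold with $m'\times m'$ linking matrix $L'$ is a natural endomorphism of $\U$. By Schur's lemma it is a scalar $Z(L')$.

Let $f$ be a coefficient on $\Hom(g_1,g_1)$. Proposition~\ref{pp-spec} gives a unique expansion
$$
f\;=\;\sum_{n,p}F_{n,p}\,h_{n,p}\;,
$$
where $p$ runs through a basis of $\M_n$ and the $h_{n,p}$ are $G_m$-invariant functions of $L$ modulo $k$. By uniqueness they are invariant under $L\mapsto L\oplus J$, which also defines them for $m<2$. So they are functions on ${\cal L}_k(g_1,g_1)$. Uniqueness further gives
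$$
(i^{m'}\det L')^n\,h_{n,p}(L\oplus L')\;=\;Z(L')\,h_{n,p}(L)\;.
$$
Suppose $h_{n,p}\neq0$, and take for $L'$ the $1\times1$ matrix $(s)$ with $s\equiv1$ modulo $k$. We find $Z((s))=s^nZ((1))$. Since $Z((1))=\U(\kappa)$ is non-zero, only one value of $n$ occurs, and it does not depend on $f$.

Every class modulo $k$ contains a non-singular matrix. Hence $h_{n,p}(L\oplus L')=\zeta(L')h_{n,p}(L)$ for a homomorphism $\zeta$ on ${\cal W}_k$, and $Z(L')=(i^{m'}\det L')^n\zeta(L')$. With Proposition~\ref{pp-FN} we conclude that $f$ is a coefficient of $\U'=\V^{\otimes n}\otimes\Pp_{\zeta,g_1}$.

The simple $\Hom(g_1,g_1)$-module $\U(\Sigma_{g_1})$ is therefore a composition factor $Y/Y'$ of $\U'(\Sigma_{g_1})$. Take the sub-TQFT generated by $Y$, and divide it by its largest sub-TQFT whose space in genus $g_1$ is $Y'$. The quotient is irreducible and agrees with $\U$ in genus $g_1$. By the density theorem it is isomorphic to $\U$.

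The formula for $Z$ has been proven along the way. Conversely, for any $n$ and $\zeta$ the TQFT $\V^{\otimes n}\otimes\Pp_{\zeta,0}$ has a one dimensional space in genus zero, on which closed manifolds act by $Z$. The irreducible subquotient determined by this space has the invariant $Z$. \ep

\medskip

{\em Proof of Theorem~\ref{thm-large}:} The function $\zeta(L)=x^{\dim\ker(L\bmod p)}$ is a homomorphism on ${\cal W}_p$, and it equals $x^{\dim H_1(M,\F_p)}$. Let $\U_x$ be the irreducible TQFT with invariant $Z=\zeta$ given by Theorem~\ref{thm-general}.

By irreducibility, $\dim\U_x(\Sigma_g)$ is the rank of the pairing $(X,Y)\mapsto Z(Y\circ X)$ between cobordisms $X:0\to g$ and $Y:g\to0$. Let $\Lambda_X$ and $\Lambda_Y$ be the Lagrangian subspaces of $H_1(\Sigma_g,\F_p)$ that die in $X$ and in $Y$. The Mayer-Vietoris sequence gives
$$
\dim H_1(Y\circ X,\F_p)\;=\;\dim H_1(X,\F_p)+\dim H_1(Y,\F_p)-2g+\dim(\Lambda_X\cap\Lambda_Y)\;.
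$$
So the rank is at most the number of Lagrangian subspaces, which is $\prod_{j=1}^g(1+p^j)$.

Suppose that the groups $A_\chi$ for the coefficient $Z$ had bounded order. By Proposition~\ref{pp-small}, $Z$ would be a combination of the closed invariants of theories $\V^{\otimes n}\otimes\A$. All these functions are multiplicative, and distinct characters of a monoid are linearly independent. So $Z$ would equal one of them. On $S^1\times S^2$ these invariants take the value $0$ if $n>0$ and the value $D$ if $n=0$, whereas $Z$ takes the value $x$. This contradicts the assumption on $x^2$. Hence Proposition~\ref{pp-big} applies with $g_1=0$ and gives the lower bound. \ep

\head{9. Applications and Open Questions}

\paragraph{A. Kerler's ring and the Alexander polynomial.}
For $A=0$ and $D=-1$ the theory $\A$ is the one dimensional {\em sign theory} $T\mapsto(-1)^{m+g_1}$. It is trivial on the evenly framed cobordisms of \cite[Section~7]{Ker}. The following corollary needs no bound on dimensions.

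\begin{cor}\label{cor-unip}
For a homological TQFT $\U$ the following are equivalent.
\begin{enumerate}
\item In every genus, a non-separating Dehn twist acts as a scalar multiple of a unipotent operator.
\item $\U$ is a direct sum of TQFT's $\V_{n,\mu}$ and of their products with the sign theory.
\end{enumerate}
\end{cor}

{\em Proof:} Clearly {\em 2.} implies {\em 1.} Assume {\em 1.} By Proposition~\ref{pp-spec} each $q_\chi$ is constant, hence equal to $q_\chi(0)=1$. All groups $A_\chi$ are then trivial, and the argument of Section~7 applies with $C=1$. \ep

In particular, Kerler's conjecture on the $PSU(n)$ theories holds as soon as they are functors on $\Cob$ in which the mapping class groups act, up to scalars, through algebraic representations of the symplectic groups. No information on their handle maps is needed.

The higher Alexander characters proposed in \cite[Section~13]{Ker} can now be written down. Let $C_\Sigma$ be obtained by cutting a closed 3-manifold along a connected non-separating surface. Let $H$ be the Lefschetz grading of $\V$ and write $trace(t^H\V(C_\Sigma))=\sum_ra_rt^r$. Up to signs and a common unit, the $a_r$ are the coefficients of the Alexander polynomial \cite{FN,Ker}.

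\begin{cor}
Let $\mu'$ be the partition conjugate to $\mu$, and put $\ell_j=\mu'_j+n+1-j$. Then
$$
trace\bigl(\V_{n,\mu}(C_\Sigma)\bigr)\;=\;\det\bigl(a_{\ell_j-(n+1-l)}-a_{\ell_j+(n+1-l)}\bigr)_{1\leq j,l\leq n}\;.
$$
\end{cor}

{\em Proof:} The operators $t_1^H\otimes\cdots\otimes t_n^H$ are natural automorphisms of $\V^{\otimes n}$. By skew Howe duality \cite{HowP}, their trace on the multiplicity space of $\V_{n,\mu}$ is the $\Sp(2n)$-character $sp_{\mu'}(t_1,\ldots,t_n)$. Hence
$$
\prod_{j=1}^n\Bigl(\sum_ra_rt_j^r\Bigr)\;=\;\sum_\mu sp_{\mu'}(t_1,\ldots,t_n)\;trace\bigl(\V_{n,\mu}(C_\Sigma)\bigr)\;.
$$
Multiply by the Weyl denominator $\det(t_j^{n+1-l}-t_j^{-(n+1-l)})$ and compare the coefficients of $\prod_jt_j^{\ell_j}$. \ep

\paragraph{B. Hennings theories.}

\begin{cor}
Suppose that the Hennings TQFT of a complex Hopf algebra, in the sense of \cite[Section~5]{Ker}, is homological. Then there is a single choice of $(n,A,q,D)$ such that it is a direct sum of summands of $\V^{\otimes n}\otimes\A$. Its invariant of closed manifolds is
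$$
(i^m\det L)^n\;D^{-m}\sum_{x\in A^m}\chi_x(L)\;.
$$
\end{cor}

{\em Proof:} The dimensions grow at most exponentially, so the first alternative of Theorem~\ref{thm-main} holds. Connected sum with a closed manifold acts on all spaces by the Hennings invariant of that manifold. On $\V_{n,\mu}\otimes\A_\sigma$ it acts by the displayed expression, and by Lemma~\ref{lm-indep} this expression determines $(n,A,q,D)$. \ep

\paragraph{C. Open questions.}
Theorem~\ref{thm-general} reduces the large homological TQFT's to representations of the categories ${\cal L}_k$, but we have not listed the irreducible ones. We also do not know the best constant in Theorem~\ref{thm-main}. By Theorem~\ref{thm-large} with $p=2$, the exponent $g^2/4$ cannot be raised beyond $g^2/2$.

\begin{qes}
For which homomorphisms $\zeta$ are the TQFT's $\Pp_{\zeta,g}$ completely reducible, and what are their composition factors in the remaining cases?
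\end{qes}

Our method depends on the commutation relation (\ref{eq-commute}). It therefore says nothing about theories with a non-trivial Torelli action, such as those of quantum $\mathfrak{sl}_2$ at a general root of unity.

\begin{qes}
Is there a similar dichotomy for TQFT's that are trivial on a deeper term of the Johnson filtration, with Milnor's invariants in place of linking numbers?
\end{qes}

\begin{thebibliography}{MOO}
\small
\bibitem[And]{And} A. Andreev, {\em Homological topological quantum field theories}, arXiv:2607.09601.
\bibitem[ABB]{ABB} A. Andreev, A. Beliakova, C. Blanchet, {\em Abelian TQFTs and Schr\"odinger local systems}, arXiv:2306.10725.
\bibitem[BMS]{BMS} H. Bass, J. Milnor, J.-P. Serre, {\em Solution of the congruence subgroup problem for $SL_n$ $(n\geq3)$ and $Sp_{2n}$ $(n\geq2)$}, Publ. Math. IH\'ES 33 (1967).
\bibitem[CNW]{CNW} L. Chang, S.-H. Ng, Y. Wang, {\em Modular fusion categories with trivial Torelli group actions}, arXiv:2608.04462.
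\bibitem[De1]{De1} P. Deligne, {\em Cat\'egories tensorielles}, Mosc. Math. J. 2 (2002).
\bibitem[De2]{De2} P. Deligne, {\em La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in Algebraic Groups and Homogeneous Spaces, Tata Inst. Fund. Res., 2007.
\bibitem[Del]{Del} F. Deloup, {\em Linking forms, reciprocity for Gauss sums and invariants of 3-manifolds}, Trans. Amer. Math. Soc. 351 (1999).
\bibitem[Don]{Don} S. Donaldson, {\em Topological field theories and formulae of Casson and Meng-Taubes}, Geom. Topol. Monogr. 2 (1999).
\bibitem[FN]{FN} C. Frohman, A. Nicas, {\em The Alexander polynomial via topological quantum field theory}, CMS Conf. Proc. 12 (1992).
\bibitem[GW]{GW} R. Goodman, N. Wallach, {\em Representations and Invariants of the Classical Groups}, Cambridge University Press, 1998.
\bibitem[GH]{GH} S. Gurevich, R. Howe, {\em Small representations of finite classical groups}, in Representation Theory, Number Theory, and Invariant Theory, Birkh\"auser, 2017.
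\bibitem[Ho1]{HowR} R. Howe, {\em On a notion of rank for unitary representations of the classical groups}, in Harmonic Analysis and Group Representations, Liguori, 1982.
\bibitem[Ho2]{HowP} R. Howe, {\em Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, Israel Math. Conf. Proc. 8 (1995).
\bibitem[Ke1]{Ker99} T. Kerler, {\em Bridged links and tangle presentations of cobordism categories}, Adv. Math. 141 (1999).
\bibitem[Ke2]{Ker} T. Kerler, {\em Homology TQFT's and the Alexander-Reidemeister invariant of 3-manifolds via Hopf algebras and skein theory}, arXiv:math/0008204.
\bibitem[KL]{KL} T. Kerler, V. Lyubashenko, {\em Non-Semisimple Topological Quantum Field Theories for 3-Manifolds with Corners}, Lecture Notes in Math. 1765, Springer, 2001.
\bibitem[Kno]{Kno} F. Knop, {\em Tensor envelopes of regular categories}, Adv. Math. 214 (2007).
\bibitem[Li]{Li} J.-S. Li, {\em On the classification of irreducible low rank unitary representations of classical groups}, Compositio Math. 71 (1989).
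\bibitem[Mat]{Mat} S. Matveev, {\em Generalized surgeries of three-dimensional manifolds and representations of homology spheres}, Mat. Zametki 42 (1987).
\bibitem[MN]{MN} H. Murakami, Y. Nakanishi, {\em On a certain move generating link-homology}, Math. Ann. 284 (1989).
\bibitem[MOO]{MOO} H. Murakami, T. Ohtsuki, M. Okada, {\em Invariants of three-manifolds derived from linking matrices of framed links}, Osaka J. Math. 29 (1992).
\bibitem[NS]{NS} S. Naik, T. Stanford, {\em A move on diagrams that generates S-equivalence of knots}, J. Knot Theory Ramifications 12 (2003).
\bibitem[Oht]{Oht} T. Ohtsuki (ed.), {\em Problems on invariants of knots and 3-manifolds}, arXiv:math/0406190.
\bibitem[Pow]{Pow} J. Powell, {\em Two theorems on the mapping class group of a surface}, Proc. Amer. Math. Soc. 68 (1978).
\bibitem[Tur]{Tur} V. Turaev, {\em Quantum Invariants of Knots and 3-Manifolds}, de Gruyter, 1994.
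\end{thebibliography}

\end{document}
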